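\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathcal E}}
\def\Mo{{\mathcal M}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Realization of modules as the whole homology]{Realization of modules over arbitrary groups as the whole homology of CW-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

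\begin{abstract}
We study the question of Costoya, Gomes and Viruel of deciding which graded modules over a group $G$ occur as the whole homology of a space whose group of self-homotopy equivalences is $G$. For an arbitrary group, we prove that every graded module without $2$-torsion concentrated in degrees at least three occurs, and that the space can be taken to be a CW-complex. For a module in a single such degree there is exactly one obstruction, a lifting problem modulo $4$, and it does not always vanish. As a consequence, we characterize the groups for which the answer in these degrees is always positive. We also show that the same question for classifying spaces of centreless groups is equivalent to Steenrod's problem on group actions, whose answer is different.
\end{abstract}

\maketitle

\section{Introduction}

The group $\E(X)$ of free homotopy classes of self-homotopy equivalences of a space $X$ acts on the homology of $X$, and a basic realizability problem is to find out which actions arise in this way. It was posed by Costoya, Gomes and Viruel \cite{CGV}. Throughout, a \emph{graded $\Z G$-module} is a sequence $M=\{M_n\}_{n\geq 1}$ of $\Z G$-modules, and homology has integer coefficients unless stated otherwise.

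\begin{question}\label{q}
Let $G$ be a group. For which graded $\Z G$-modules $M$ is there a path-connected space $X$, with an isomorphism $\E(X)\cong G$, such that $H_n(X)\cong M_n$ as $\Z G$-modules for every $n\geq1$?
\end{question}

We say that such a space \emph{realizes} $M$, and that $M$ is \emph{realizable} if some CW-complex realizes it.

The known partial answers concern modules of permutation type. Building on work of Chocano, Mor\'on and Ruiz del Portal \cite{CMR}, Costoya, Gomes and Viruel realized finitely generated generalized permutation modules over finite groups by finite topological spaces \cite[Theorem A]{CGV}. Bai, Liu and Yang \cite{BLY} treated arbitrary groups and permutation modules over suitable subrings of $\mathbb Q$. Their spaces are simply connected localized CW-complexes, and the homology is prescribed in finitely many degrees only. They also observed that simply connected complexes cannot answer the question in all degrees, since the homology of $S^2$ forces $G=\Z/2$. Their work belongs to the study of Kahn's problem \cite{Ka}, which prescribes the group alone; see also \cite{CV,Ben}.

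Here we allow a fundamental group and prescribe the homology in all degrees. No permutation structure is needed. Write $A[2]=\{a\in A\mid 2a=0\}$. We call a $\Z G$-module $A$ \emph{liftable} if there is an exact sequence of $\Z G$-modules
\begin{equation}\label{lift}
0\longrightarrow A/2A\stackrel{\iota}{\longrightarrow}\widehat A\stackrel{\pi}{\longrightarrow}A[2]\longrightarrow 0
\quad\text{with}\quad 2x=\iota(\pi(x)+2A)\ \text{ for all } x\in\widehat A .
\end{equation}
A module without $2$-torsion is liftable. An $\F_2G$-module is liftable exactly when it is the reduction of a $(\Z/4)G$-module which is free over $\Z/4$.

\begin{theorem}\label{main}
Let $G$ be an arbitrary group and $M$ a graded $\Z G$-module.
\begin{enumerate}
\item If $M_1=M_2=0$ and every $M_n$ is liftable, then $M$ is realizable. In particular, this is so if $M_1=M_2=0$ and $M$ has no $2$-torsion.
\item In {\rm(1)}, the condition $M_2=0$ may be replaced by any one of the following: $M_2$ is free abelian; $M_2$ is a finitely generated abelian group without $2$-torsion; $M_2$ is a $\Z[\frac12]$-module; $G$ is finite of odd order.
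\item If some topological space realizes $M$, and $M_j=0$ for $0<|j-n|\leq 3$, then $M_n$ is liftable.
\end{enumerate}
In particular, a module concentrated in one degree $n\geq3$ is realizable if and only if it is liftable.
\end{theorem}

Thus every sequence of integral representations of any group, in degrees at least two, is the whole homology of a CW-complex having exactly that group of self-homotopy equivalences. On the other hand, Question \ref{q} sometimes has a negative answer even among all topological spaces.

\begin{corollary}\label{groups}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item Every graded $\Z G$-module $M$ with $M_1=M_2=0$ is realizable.
\item Every $\F_2G$-module is the reduction of a $\Z/4$-free $(\Z/4)G$-module.
\end{enumerate}
They hold if $G$ is finite with cyclic (possibly trivial) Sylow $2$-subgroups, and they fail if $G$ contains $\Z/2\times\Z/2$. For $G=\Z/2\times\Z/2$ there is a module with $16$ elements which, placed in any single degree, is realized by no topological space.
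\end{corollary}

A \emph{homotopy action} of $G$ on a space $K$ is a homomorphism $G\to\E(K)$. A realized module is obviously the homology of a homotopy action. In a range of degrees this is the only condition, whatever the torsion.

\begin{theorem}\label{range}
Let $G$ be an arbitrary group and $c\geq2$. Let $M$ be a graded $\Z G$-module with $M_n=0$ unless $c\leq n\leq 2c-2$. Then $M$ is realizable if and only if it is the homology of a homotopy action of $G$ on some path-connected space.
\end{theorem}

Every bounded module satisfies this hypothesis after a shift of degrees. Genuine group actions correspond to aspherical realizations.

\begin{theorem}\label{asph}
Let $G$ be an arbitrary group. A graded $\Z G$-module is realized by the classifying space of a centreless group if and only if it is the homology of a connected $G$-CW-complex.
\end{theorem}

Theorem \ref{asph} applies to all graded permutation modules, degree one included, by taking wedges of spheres. It adds complete control of the homology to the theorem that every group is an outer automorphism group \cite{Ma,DGG}. For a module in a single degree, its condition is, up to a suspension, the one in Steenrod's problem on equivariant Moore spaces. Carlsson \cite{Ca} showed that this condition fails for some modules over $\Z/p\times\Z/p$; see also \cite{Vo}. For odd $p$, these modules are nevertheless realizable by Theorem \ref{main}. So Theorem \ref{main} cannot be proved by building a $G$-complex and then removing its unwanted symmetries.

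\begin{remark}
The hypothesis on neighbouring degrees in Theorem \ref{main}\,(3) cannot be dropped. For any module $A$ and $n\geq 3$, the $(n+1)$-skeleton of a functorial model of $K(A,n)$ is a $G$-complex with $A$ in degree $n$, a free abelian group in degree $n+1$, and no other reduced homology. Theorem \ref{asph} applies to it. We have no algebraic criterion for non-liftable modules with non-zero neighbours, and for $M_1\neq0$ our only existence result is Theorem \ref{asph}. Our complexes are large, and they are not simply connected, so our results do not contain those of \cite{BLY}.
\end{remark}

The proof has two steps. We first find a map $K\to E$ such that $K$ has the required homology and its self-equivalences \emph{over} $E$ form the group $G$. We then pull $K$ back along a Kan--Thurston map $B\Pi\to E$, chosen so that every self-equivalence of the pullback lies over $B\Pi$.

Section 2 collects the results that we quote. In Section 3 we use a graph to construct the Kan--Thurston map, and in Section 4 we construct the map $K\to E$ from a homotopy action. Section 5 deals with Moore spaces and contains the proofs of the results stated above.

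\section{Preliminaries}

Unless we speak of arbitrary topological spaces, all spaces are CW-complexes. Mapping spaces, products, fibres and pullbacks are taken in the homotopical sense and are replaced by CW models. Given maps $K\to E$ and $K'\to E$, we write $\Map_E(K,K')$ for the fibre of $\Map(K,K')\to\Map(K,E)$ over the given map. The group of invertible elements of the monoid $\pi_0\Map_E(K,K)$ is denoted by $\E_E(K)$. It acts on $H_*(K)$. We write $\aut_*(K)$ for the monoid of based self-equivalences of $K$.

A map is \emph{acyclic} if its fibres have the homology of a point; see \cite{HH}. Acyclic maps induce isomorphisms in homology and are closed under composition and pullback. CW approximation and the plus construction are functorial up to homotopy. Hence a homotopy action on a path-connected topological space yields one on a CW-complex with the same homology, and this complex may be taken simply connected if $H_1=0$.

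\begin{theorem}[Kan--Thurston \cite{KT}]\label{KT}
For every connected CW-complex $E$ there are a group $\Pi_0$ and an acyclic map $B\Pi_0\to E$.
\end{theorem}

\begin{lemma}\label{desc}
Let $u:X\to K$ be an acyclic map of spaces over a connected space $E$. Let $K'\to E$ be a map such that each component of its fibre $\Phi$ has abelian fundamental group. Then $u^*:\Map_E(K,K')\to\Map_E(X,K')$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The two spaces are the spaces of sections of fibrations over $K$ with fibres $\Phi$ and $\Map(A,\Phi)$, where $A$ is a fibre of $u$. The map $u^*$ is induced by the inclusion of the constant maps. So it suffices to show that the based mapping space $\Map_*(A,\Phi)$ is contractible for each base point of $\Phi$. As $\pi_1A$ is perfect, this space does not change when $\Phi$ is replaced by the universal cover of its base component. It is then contractible by obstruction theory, since $A$ is acyclic.
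\end{proof}

We need four results on groups.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{dG,Sa})} Every group is the automorphism group of a connected simple graph with at least one edge.
\item {\rm(\cite{Ha,Hi})} There is a simple locally finite group $S$ such that every finite group embeds in $S$, every isomorphism between finite subgroups of $S$ is induced by conjugation in $S$, and every automorphism of $S$ is inner.
\item {\rm(\cite[\S4]{BDH})} A group is acyclic if, for each finitely generated subgroup $F$, it has elements $s,d$ such that $F^s$ commutes with $F$ and $x^d=x\,x^s$ for all $x\in F$.
\item {\rm(\cite{DV})} There is an infinite acyclic group $J$ with a finite classifying space, namely Higman's group on four generators.
\end{enumerate}
\end{theorem}

The group in (2) is a complete universal locally finite group, and the groups in (3) are called mitotic. We fix $S$ and $J$ from now on.

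Finally, we recall some facts on Moore spaces from \cite{Bar} and \cite[Chapter 1]{Bau}. For an abelian group $A$ and $n\geq2$, let $\Mo(A,n)$ be the Moore space, an $(n-1)$-connected complex of dimension at most $n+1$. There is an extension of groups
\begin{equation}\label{ext}
0\to\Ext\big(A,\pi_{n+1}\Mo(A,n)\big)\to\E(\Mo(A,n))\to\Aut(A)\to1,
\end{equation}
with the natural action of $\Aut(A)$ on the kernel. Here $\pi_3\Mo(A,2)=\Gamma A$ is Whitehead's quadratic functor. For $n\geq 3$ we have $\pi_{n+1}\Mo(A,n)=A/2A$, and composition with the Hopf map $\eta$ is the reduction $A\to A/2A$. Moore spaces of a fixed degree $n\geq3$ form an additive category. For such $n$ and any simply connected space or spectrum $T$, there is an exact sequence
\begin{equation}\label{uct}
0\to\Ext(A,\pi_{n+1}T)\to[\Mo(A,n),T]\to\Hom(A,\pi_nT)\to0,
\end{equation}
natural in $\Mo(A,n)$ and in $T$. For $A=\Z/2$ it reads
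\begin{equation}\label{mod2}
0\to\pi_{n+1}T/2\stackrel{\iota}{\longrightarrow}[\Mo(\Z/2,n),T]\stackrel{\pi}{\longrightarrow}(\pi_nT)[2]\to0,
\end{equation}
and one has $2x=\iota(\pi(x)\circ\eta)$ for every $x$.

\section{From graphs to acyclic maps}

For a non-empty set $I$, let $S^I$ be the unrestricted direct power of $S$. Let $S^{(I)}\leq S^I$ be the restricted power, with factors $S_i$.

\begin{lemma}\label{power}
The group $S^I$ is acyclic.
\end{lemma}

\begin{proof}
Let $F\leq S$ be finite. Embed $F\times F$ in $S$; after a conjugation, the first factor is the given subgroup $F$. There are $s,d\in S$ which conjugate the first factor to the second factor and to the diagonal, respectively. They satisfy the conditions of Theorem \ref{quoted}\,(3). A finitely generated subgroup of $S^I$ has finite image in each coordinate, so we can choose $s$ and $d$ coordinatewise.
\end{proof}

The next lemma turns normalizers into automorphism groups. This device is familiar from the study of automorphism towers \cite{Th}.

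\begin{lemma}\label{wr}
Let $L\leq\Sym(I)$ and $W=S^I\rtimes L$. Every non-trivial normal subgroup of $W$ contains a factor $S_i$, and $S^{(I)}$ is characteristic in $W$. Moreover, conjugation gives isomorphisms
$$S^I\rtimes\Sym(I)\cong\Aut(S^{(I)}),\qquad S^I\rtimes N_{\Sym(I)}(L)\cong\Aut(W).$$
\end{lemma}

\begin{proof}
The factors are the minimal normal subgroups of $S^{(I)}$, and $\Aut(S)=S$. This gives the first isomorphism. In particular, $S^{(I)}$ has trivial centralizer in $W$. So a non-trivial normal subgroup of $W$ meets $S^{(I)}$ non-trivially, and hence contains a factor. It follows that the minimal normal subgroups of $W$ are the restricted products of the factors over the orbits of $L$. They generate $S^{(I)}$, which is therefore characteristic.

Let $\varphi\in\Aut(W)$, and let $y\in\Aut(S^{(I)})$ be its restriction. For $x\in W$, the elements $\varphi(x)$ and $yxy^{-1}$ induce the same automorphism of $S^{(I)}$, so they are equal. Thus $\Aut(W)$ is the normalizer of $W$ in $S^I\rtimes\Sym(I)$.
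\end{proof}

Now let $\Pi_0$ be a group with a normal subgroup $N_0$. Choose a graph $\mathcal G$ as in Theorem \ref{quoted}\,(1) with $\aut(\mathcal G)=\Pi_0$, and let $V$ be its set of vertices. Put
$$D=S^V\rtimes\Pi_0,\qquad D_0=S^V\rtimes N_0.$$
Regard an edge $e$ as a two-element subset of $V$. Let $\Lambda_e=S^e/S$ be the set of left cosets of the diagonal subgroup, and put $\Lambda=\coprod_e\Lambda_e$. The group $D$ acts on $\Lambda$: the subgroup $S^V$ acts by left multiplication through the restrictions $S^V\to S^e$, and $\Pi_0$ acts by transport of structure.

The sets $\Lambda_e$ are the orbits of $S^{(V)}$, and $S_v$ acts non-trivially on $\Lambda_e$ if and only if $v\in e$. Since $\mathcal G$ has no isolated vertex, Lemma \ref{wr} shows that $D$ acts faithfully.

\begin{lemma}\label{norm}
The normalizer of $D_0$ in $\Sym(\Lambda)$ is $D$.
\end{lemma}

\begin{proof}
Clearly $D$ normalizes $D_0$. Suppose that $y\in\Sym(\Lambda)$ does so. By Lemma \ref{wr}, it normalizes $S^{(V)}$ and acts on it as an element of $S^V\rtimes\Sym(V)$. Let $\sigma$ be the corresponding permutation of $V$. The element $y$ permutes the orbits $\Lambda_e$. If $y\Lambda_e=\Lambda_{e'}$, then comparing the factors which act non-trivially gives $\sigma(e)=e'$. Hence $\sigma\in\aut(\mathcal G)=\Pi_0$.

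After multiplying $y$ by an element of $D$, we may therefore assume that $y$ centralizes $S^{(V)}$. It then preserves each $\Lambda_e$ and commutes with the transitive action of $S^e$. The diagonal is its own normalizer in $S^e$, because $S$ has trivial centre. Hence $y=1$.
\end{proof}

\begin{theorem}\label{rigid}
Let $E$ be a connected CW-complex and $\Delta$ a normal subgroup of $\pi_1E$. There are a group $\Pi$ and an acyclic map $B\Pi\to E$ such that the preimage $N\leq\Pi$ of $\Delta$ has the following properties:
\begin{enumerate}
\item $N$ has no non-trivial abelian normal subgroup;
\item conjugation gives an isomorphism $\Pi\cong\Aut(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B\Pi_0\to E$ as in Theorem \ref{KT}, and let $N_0\leq\Pi_0$ be the preimage of $\Delta$. With the notation above, put $\Pi=S^\Lambda\rtimes D$. The kernel of $\Pi\to\Pi_0$ is $S^\Lambda\rtimes S^V$, which is acyclic by Lemma \ref{power}. Hence the composite $B\Pi\to B\Pi_0\to E$ is acyclic. We have $N=S^\Lambda\rtimes D_0$, so (1) and (2) follow from Lemmas \ref{wr} and \ref{norm}.
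\end{proof}

We can now turn self-equivalences over a base into ordinary self-equivalences without changing the homology.

\begin{theorem}\label{engine}
Let $K\to E$ be a map of connected CW-complexes. Assume that the image of $\pi_1K$ is normal in $\pi_1E$, and that each component of the fibre has abelian fundamental group. Then there are a CW-complex $X$, an acyclic map $u:X\to K$ and an isomorphism $\E_E(K)\cong\E(X)$ for which $u_*:H_*(X)\to H_*(K)$ is equivariant.
\end{theorem}

\begin{proof}
Apply Theorem \ref{rigid}, with $\Delta$ the image of $\pi_1K$. Let $X=K\times_EB\Pi$, with projections $u:X\to K$ and $q:X\to B\Pi$. The map $u$ is acyclic, so $X$ is connected.

Pullback gives a map of monoids $\Map_E(K,K)\to\Map_{B\Pi}(X,X)$. Under the identification $\Map_{B\Pi}(X,X)\simeq\Map_E(X,K)$ it becomes $u^*$, which is a homotopy equivalence by Lemma \ref{desc}. Hence $\E_E(K)\cong\E_{B\Pi}(X)$. The map $u$ intertwines a self-map of $K$ with its pullback, so $u_*$ is equivariant.

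It remains to compare $\E_{B\Pi}(X)$ with $\E(X)$. The image of $q_*:\pi_1X\to\Pi$ is $N$. Its kernel is abelian, since $q$ has the same fibre as $K\to E$. By Theorem \ref{rigid}\,(1), this kernel is the largest abelian normal subgroup of $\pi_1X$, and so it is characteristic. A self-equivalence $f$ of $X$, which we may assume to be based, therefore induces an automorphism of $N$. By Theorem \ref{rigid}\,(2), this automorphism is conjugation by an element of $\Pi$. Thus $qf$ is freely homotopic to $q$.

The component of $q$ in $\Map(X,B\Pi)$ is a classifying space for the centralizer of $N$ in $\Pi$. This centralizer is trivial, so the component is contractible. The fibre sequence
$$\Map_{B\Pi}(X,X)\to\Map(X,X)\to\Map(X,B\Pi)$$
now shows that $\E_{B\Pi}(X)\to\E(X)$ is bijective.
\end{proof}

\section{Realization of homotopy actions}

The purpose of this section is to prove the following result.

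\begin{theorem}\label{wedge}
Let $G$ be an arbitrary group and $w\geq1$ an integer. Let $\{K_i\}_{i\in I}$ be a non-empty family of CW-complexes with homotopy actions $\rho_i:G\to\E(K_i)$. Suppose that each $K_i$ is $(c_i-1)$-connected and of dimension at most $c_i+w$, where $c_i>w$. Then the graded $\Z G$-module $\bigoplus_i\widetilde H_*(K_i)$ is realizable.
\end{theorem}

The wedge of the $K_i$ has many self-equivalences which move cells of one summand into another. To exclude them we use a group with no cohomology with free coefficients; groups with this property go back to Brown and Geoghegan \cite{BG}. Let $Q$ be the restricted direct product of countably infinitely many copies of $J$. It is torsion-free and acyclic. We call a $Q$-module \emph{induced} if it has the form $\Z Q\otimes L$ for an abelian group $L$.

\begin{lemma}\label{Q}
We have $H^*(Q;\Z Q\otimes L)=0$ for every abelian group $L$.
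\end{lemma}

\begin{proof}
Put $L_b=H^b(J;\Z J\otimes L)$. Since $J$ is infinite, $L_0=0$. Since $BJ$ is finite, the cohomology of $J$ commutes with direct sums. The decomposition $Q\cong J\times Q$ therefore gives a spectral sequence
$$H^a(Q;\Z Q\otimes L_b)\Longrightarrow H^{a+b}(Q;\Z Q\otimes L)$$
in which only the terms with $b\geq1$ can be non-zero. If the lemma holds for all $L$ in degrees less than $m$, it follows that it holds in degree $m$.
\end{proof}

Choose a vertex of each $K_i$ as base point. Let $P_i\supset K_i$ be the Postnikov section obtained by killing the homotopy groups in degrees greater than $c_i+w$. Thus $P_i$ is built from $K_i$ by attaching cells of dimension at least $c_i+w+2$. Put
$$K=\bigvee_{i\in I}(K_i\times BQ),\qquad P=\bigvee_{i\in I}(P_i\times BQ).$$
Let $j:K\to P$ be the inclusion and $F$ its fibre. The space $F$ is simply connected, and $\pi_1K=\pi_1P$ is a free product of copies of $Q$. Since $Q$ is acyclic, $\widetilde H_*(K)=\bigoplus_i\widetilde H_*(K_i)$.

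\begin{lemma}\label{van}
For every $m\geq2$, the cohomology group with local coefficients $H^m(K;\pi_mF)$ is zero.
\end{lemma}

\begin{proof}
Put $L=\pi_mF=\pi_{m+1}(P,K)$. Since $m\geq2$, the group $H^m(K;L)$ is the product of the groups $H^m(K_i\times BQ;L)$. Fix $i$, and regard $L$ as a module over the $i$th copy of $Q$.

Write $K=(K_i\times BQ)\vee K'$ and $P=(P_i\times BQ)\vee P'$. Pull back the universal covering $EQ\to BQ$ along the retraction of $P$ onto the $i$th copy of $BQ$, and then project $P_i\times EQ$ to $P_i$. This gives an isomorphism of $Q$-modules
$$L\cong\pi_{m+1}\Big(P_i\vee\bigvee_{q\in Q}P',\ K_i\vee\bigvee_{q\in Q}K'\Big),$$
where $Q$ fixes $P_i$ and permutes the other summands by translation.

For a finite subset $T\subset Q$, collapsing the summands indexed by $Q\setminus T$ defines an endomorphism $r_T$ of $L$. We have $r_Tr_{T'}=r_{T\cap T'}$, and by compactness $L$ is the union of the subgroups $r_TL$. By inclusion--exclusion,
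$$L=\bigoplus_TL^T,\qquad L^T=\{x\in r_TL\mid r_{T'}x=0\ \text{for all}\ T'\subsetneq T\}.$$
Moreover $qL^T=L^{qT}$. As $Q$ is torsion-free, it acts freely on its non-empty finite subsets. Hence $L$ is the direct sum of an induced module and the trivial module $L^\emptyset=\pi_{m+1}(P_i,K_i)$.

By Lemma \ref{Q} and the acyclicity of $Q$, the cohomology $H^*(Q;L)$ is $L^\emptyset$, concentrated in degree zero. The spectral sequence of the projection $K_i\times BQ\to K_i$ gives
$$H^m(K_i\times BQ;L)\cong H^m\big(K_i;\pi_{m+1}(P_i,K_i)\big).$$
The coefficient group is zero for $m\leq c_i+w$, and $K_i$ has no cells in dimensions $m>c_i+w$.
\end{proof}

We next construct the base. Each $\rho_i$ induces a homomorphism
$$G\to\E(P_i)=\pi_0\aut_*(P_i),$$
the equality holding because $P_i$ is simply connected. The homotopy groups of $P_i$ lie in degrees $c_i$ to $c_i+w$, so obstruction theory gives $\pi_k\aut_*(P_i)=0$ for $k>w$. Let $Y$ be the pullback of
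$$BG\longrightarrow\prod_iB\E(P_i)\longleftarrow\prod_iB\aut_*(P_i).$$
Then $Y$ is connected, $\pi_1Y=G$, and $\pi_kY=0$ for $k>w+1$.

For each $i$, the space $Y$ carries a fibration with fibre $P_i$ and a section. Multiply each of these by $BQ$ and take their fibrewise wedge. This gives a fibration
$$P\longrightarrow E\longrightarrow Y .$$
We regard $K$ as a space over $E$ by means of $j$. The monodromy of the fibration is a homomorphism $G\to\E_E(P)$, written $g\mapsto\hat g$. As a self-map of $P$, the class $\hat g$ is the wedge of the maps induced by $\rho_i(g)\times\mathrm{id}$. In particular, it acts as the identity on $\pi_1P$.

\begin{lemma}\label{comp}
There is an isomorphism $\E_E(K)\cong G$ under which the action on $\widetilde H_*(K)=\bigoplus_i\widetilde H_*(K_i)$ is the one given by the $\rho_i$.
\end{lemma}

\begin{proof}
The map $P\to E$ is the pullback of the inclusion of the base point of $Y$. Hence $\Map_E(K,P)$ is the space of null-homotopies of $K\to Y$. The map $j$ provides one such null-homotopy, and so it identifies this space with $\Map(K,\Omega Y)$. The reduced homology of $K$ vanishes in degrees at most $w$. Thus $\Sigma K$ is $(w+1)$-connected, and $\Map_*(K,\Omega Y)=\Map_*(\Sigma K,Y)$ is contractible. It follows that $\Map(K,\Omega Y)\simeq\Omega Y$, and that
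$$G\longrightarrow\pi_0\Map_E(K,P),\qquad g\longmapsto\hat gj,$$
is a bijection.

Consider the map $\Map_E(K,K)\to\Map_E(K,P)$ given by composition with $j$. Its fibre over $\hat gj$ is the space of lifts of $\hat gj$ through $j$. Choose based representatives $f_i$ of the classes $\rho_i(g)$, and put $f_g=\bigvee_i(f_i\times\mathrm{id})$. Then $jf_g\simeq\hat gj$, so the fibre is non-empty. Since $\hat g$ acts as the identity on $\pi_1P$, the obstructions to a homotopy between two lifts lie in the groups $H^m(K;\pi_mF)$ with $m\geq2$. These vanish by Lemma \ref{van}, so the fibre is connected.

We obtain a bijection $\pi_0\Map_E(K,K)\to G$, which sends $f$ to the element $g$ such that $jf\simeq\hat gj$ over $E$. If $f'$ is sent to $g'$, then $jff'\simeq\hat gjf'\simeq\hat g\hat g'j$ over $E$. So the bijection is multiplicative, and $\pi_0\Map_E(K,K)=\E_E(K)\cong G$. The class corresponding to $g$ has underlying map $f_g$, which proves the last assertion.
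\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
The image of $\pi_1K=\pi_1P$ in $\pi_1E$ is the kernel of $\pi_1E\to\pi_1Y$, so it is normal. The fibre $\Phi$ of $K\to E$ lies in a fibre sequence $F\to\Phi\to\Omega Y$. As $F$ is simply connected, each component of $\Phi$ has fundamental group $\pi_2Y$, which is abelian. The result follows from Theorem \ref{engine} and Lemma \ref{comp}.
\end{proof}

\section{Homotopy actions on Moore spaces}

It remains to translate the existence of homotopy actions into algebra. The first lemma is a form of the classical description of maps between Moore spaces \cite{Bar,Bau}.

\begin{lemma}\label{moore}
Let $A$ be a $\Z G$-module and $n\geq3$. The action of $G$ on $A$ is induced by a homotopy action on $\Mo(A,n)$ if and only if $A$ is liftable. The obstruction is a class in $H^2(G;\Hom(A[2],A/2A))$, which is compatible with restriction to subgroups.
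\end{lemma}

\begin{proof}
Put $T=\Mo(A,n)$ and $A'=[\Mo(\Z/2,n),T]$. By \eqref{mod2}, the group $A'$ lies in a sequence of abelian groups of the form \eqref{lift}. A homotopy action on $T$ makes this a sequence of $\Z G$-modules, so that $A$ is liftable.

For the converse, let $\Aut(A,A')$ be the group of pairs of automorphisms of $A$ and $A'$ compatible with $\iota$ and $\pi$. The kernel of $\Aut(A,A')\to\Aut(A)$ is $\Hom(A[2],A/2A)$. We claim that the natural map $\E(T)\to\Aut(A,A')$ is an isomorphism. By \eqref{ext}, it suffices to compare the kernels of the two maps to $\Aut(A)$. By the naturality of \eqref{uct}, the map between these kernels is the restriction
$$\Ext(A,A/2A)\longrightarrow\Ext(A[2],A/2A)\cong\Hom(A[2],A/2A).$$
It is surjective, and its kernel is the image of the map
$$\Ext(2A,A/2A)\to\Ext(A,A/2A)$$
induced by $2:A\to2A$. The composite of this map with the surjection $\Ext(A,A/2A)\to\Ext(2A,A/2A)$ is multiplication by $2$, which is zero. So the kernel is zero, and the claim follows.

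Now suppose that $A$ is liftable, and choose $\widehat A$ as in \eqref{lift}. By lifting a basis of the $\F_2$-vector space $A[2]$, we see that $\widehat A$ and $A'$ are isomorphic as extensions of abelian groups. The action on $\widehat A$ therefore gives a homomorphism $G\to\Aut(A,A')\cong\E(T)$ which induces the action on $A$. The obstruction is the class of the pullback of \eqref{ext} along $G\to\Aut(A)$.
\end{proof}

\begin{lemma}\label{two}
Let $A$ be a $\Z G$-module. Suppose that $A$ is free abelian, or a finitely generated abelian group without $2$-torsion, or a $\Z[\frac12]$-module, or that $G$ is finite of odd order. Then the action on $A$ is induced by a homotopy action on $\Mo(A,2)$.
\end{lemma}

\begin{proof}
Put $L=\Ext(A,\Gamma A)$. The central element $-1\in\Aut(A)$ acts trivially on $\Gamma A$, and hence as $-1$ on $L$. A central element acts trivially on group cohomology, so $H^2(\Aut(A);L)$ is annihilated by $2$. In the first three cases $L$ is a $\Z[\frac12]$-module, and therefore \eqref{ext} splits. In the last case the pullback of its class to $G$ is annihilated by both $2$ and $|G|$.
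\end{proof}

\begin{lemma}\label{nec}
Let $M$ be the homology of a homotopy action of $G$ on a path-connected topological space. If $M_j=0$ for $0<|j-n|\leq3$, then $M_n$ is liftable.
\end{lemma}

\begin{proof}
Take a CW approximation of the space, and then its unreduced suspension. This is simply connected, so the homotopy action may be regarded as based. After stabilizing and desuspending once, we get a homotopy action on a spectrum $Z$ with $H_*(Z)=M$.

Let $R$ be the Postnikov section of the sphere spectrum with homotopy groups $\pi_0$ and $\pi_1$, and put $T=R\wedge Z$. The cofibre sequence $\Sigma H\F_2\to R\to H\Z$ gives exact sequences of $\Z G$-modules
$$H_{j+1}(Z)\to H_{j-1}(Z;\F_2)\to\pi_jT\to H_j(Z)\to H_{j-2}(Z;\F_2).$$
By the hypothesis, $\pi_nT\cong M_n$ and $\pi_{n+1}T\cong M_n/2M_n$.

A map $\Sigma R\to R$ is determined by its effect on $\pi_1$. Hence multiplication by $\eta$ is the composite $\Sigma R\to\Sigma H\Z\to\Sigma H\F_2\to R$, and $\eta:\pi_nT\to\pi_{n+1}T$ is reduction modulo $2$. The sequence \eqref{mod2} for the spectrum $T$, which is available stably in every degree, is now a sequence of $\Z G$-modules of the form \eqref{lift}.
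\end{proof}

The last lemma records two facts on lifting modular representations. Results of this kind are known in representation theory (see, for instance, \cite{MS}), and we include short proofs.

\begin{lemma}\label{reps}
Over a finite cyclic $2$-group, every module annihilated by $2$ is liftable. Over $\Z/2\times\Z/2$, there is a four-dimensional $\F_2$-representation which is not liftable.
\end{lemma}

\begin{proof}
A module over $\F_2[x]/(x^{2^k}-1)$ is a direct sum of modules $\F_2[x]/(x-1)^j$ with $j\leq2^k$. The polynomial $x^{2^k}-1$ is a product of monic integer polynomials of degrees $1,1,2,\dots,2^{k-1}$, so it has a monic divisor $f$ of degree $j$. Then $(\Z/4)[x]/(f)$ is a lift of $\F_2[x]/(x-1)^j$.

For the second assertion, choose $t\in GL_2(\F_2)$ with $\tr t=1$. Let the generators of $\Z/2\times\Z/2$ act on $\F_2^2\oplus\F_2^2$ by the block matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.
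Lifts of these matrices to $\Z/4$ have the form
$$a=\begin{pmatrix}1+2\alpha&1+2\beta\\2\gamma&1+2\delta\end{pmatrix},\qquad
b=\begin{pmatrix}1+2\alpha'&\tilde t\\2\gamma'&1+2\delta'\end{pmatrix},$$
where $\tilde t$ is a lift of $t$. The upper right blocks of the relations $a^2=1$, $b^2=1$ and $ab=ba$ give the following equations over $\F_2$:
$$\alpha+\delta=1,\qquad \alpha'+t\delta't^{-1}=1,\qquad \alpha t+t\delta=\alpha'+\delta'.$$
Taking traces, we obtain
$$1=\tr t=\tr(\alpha t+t\delta)=\tr(\alpha'+\delta')=\tr 1=0,$$
which is a contradiction.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Under the hypotheses of (1) or (2), Lemmas \ref{moore} and \ref{two} give a homotopy action on $K_n=\Mo(M_n,n)$ inducing the action on $M_n$, for every $n\geq2$. Apply Theorem \ref{wedge} to this family, with $w=1$ and $c_n=n$. Part (3) is Lemma \ref{nec}.
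\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
By Theorem \ref{main}\,(3), condition (1) implies (2). Assume (2), and let $A$ be any $\Z G$-module. Put $U=A/2A$, and choose a sequence $0\to U\to\widehat U\to U\to0$ as in \eqref{lift}. Its pullback along $A[2]\to U$ shows that $A$ is liftable. So (1) follows from Theorem \ref{main}\,(1).

If $G$ is finite, the obstruction of Lemma \ref{moore} is annihilated by $2$, and so it is detected on a Sylow $2$-subgroup. If this subgroup is cyclic, (2) holds by Lemma \ref{reps}.

Let $U$ be the four-dimensional representation of Lemma \ref{reps}. By Theorem \ref{main}\,(3), it is realized in a single degree by no space. Suppose that $G$ contains $\Z/2\times\Z/2$. The module induced from $U$ has $U$ as a direct summand over this subgroup. A direct summand of a liftable module is liftable, as one sees by pulling back \eqref{lift} along the inclusion and pushing it out along the projection. Hence the induced module is not liftable, and (2) fails.
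\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Necessity is clear. Suppose that $M$ is the homology of a homotopy action. Since $M_1=0$, we may assume that the space is a simply connected CW-complex. It is then $(c-1)$-connected and has the homotopy type of a complex of dimension at most $2c-1$. Apply Theorem \ref{wedge} to this single complex, with $w=c-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asph}]
Let $K$ be a connected $G$-CW-complex. After multiplying it by $EG$, we may assume that the action is free. Put $E=K/G$. The map $K\to E$ is a regular covering, so it satisfies the hypotheses of Theorem \ref{engine}, and $\E_E(K)=G$. The complex $X$ constructed in the proof of that theorem is the covering $BN$ of $B\Pi$. It realizes $H_*(K)$, and $N$ is centreless by Theorem \ref{rigid}\,(1).

Conversely, suppose that $N$ is centreless and that $BN$ realizes $M$, so that $G\cong\E(BN)=\Out(N)$. The covering of $B\Aut(N)$ corresponding to the subgroup $N$ of inner automorphisms is a model of $BN$. Its group of deck transformations is $\Out(N)$, which acts on homology in the canonical way. This covering is a connected $G$-CW-complex with homology $M$.
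\end{proof}

\end{document}
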